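# Regular Transductions with Backward Edges and Value Registers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alur, Fisman, Mamouras, Raghothaman and Stanford proved that cost register automata (CRAs) whose registers hold only values compute exactly the MSO-definable word-to-DAG transductions *without backward edges*. We remove the hypothesis on the edges and keep the value registers. All MSO word-to-DAG transductions are captured exactly by a decidable class of CRAs with pebbles, and all word-to-tree transductions by copyless two-way CRAs. For output graphs of width $k$ we use $O(k^2)$ registers and $k$ pebbles, and both bounds are optimal up to constant factors. With $r\ge 10k^2$ registers and unrestricted control, the worst-case number of steps on inputs of length $n$ is $n^{1+\Theta(k^2/r)}$. Finally, each transduction either is computed by a two-way CRA in linear time or needs $n^{1+\Theta(1/r)}$ steps, and it is decidable which case holds.

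## 1. Introduction

A quantitative query over a sequence of data items can be specified by describing, in logic, the expression that it evaluates. It can be implemented by a machine that applies operations to a few stored values. A correspondence between the two tells us which specifications can be executed with a fixed amount of data storage.

Alur et al. [1] established such a correspondence for one-pass machines. Unambiguous CRAs compute exactly the transductions from words to DAGs that are definable in monadic second-order logic (MSO) and have no backward edges. Copyless machines correspond to trees. Many computations do have backward edges. A right fold is one example. Reverse-mode differentiation, which consumes the results of a forward pass in the opposite order, is another. The known models for such transductions either keep growing terms with holes in their registers [2, 3] or attach attributes to every input position [4].

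A single pass is impossible in general, already for the right fold [1]. We show that the other feature of the model, a fixed number of value registers, extends to the whole logic. Table 1 lists the resulting correspondences, which hold for every data domain and every set of operations.

| MSO-definable output graph | Machine with value registers |
|---|---|
| DAG (tree) without backward edges | unambiguous one-way (copyless) CRA [1] |
| any tree | copyless two-way CRA (Theorem 12) |
| DAG without ladders | two-way CRA (Theorem 21) |
| any DAG | consistent pebble CRA (Theorem 11) |

*Table 1: Classes of transductions and the machines that capture them.*

In section 2, we define pebble CRAs and the *width* of a transduction, which bounds the number of values whose uses span a position. In section 3, we prove the characterization of the full logic, with $5k(k+1)$ registers and $k$ pebbles for width $k$. The same procedure, with a more flexible control, uses $O(k^2/\varepsilon)$ registers and $O(n^{1+\varepsilon})$ steps.

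In section 4, we show that these bounds are optimal up to constant factors in the number of registers, the number of pebbles, and $\varepsilon$. In section 5, we show that a single decidable pattern, the *ladder*, determines whether pebbles can be avoided. The lower bounds and the decision procedure treat the operations as uninterpreted, since a particular data domain may satisfy identities that allow shortcuts. Section 6 discusses related work.

## 2. Pebble Cost Register Automata

We first recall MSO transductions and then define the machines. Fix a finite tag alphabet $\Sigma$ and a finite set $\mathcal O$ of operation symbols of arity at most $\Delta$, where $\Delta\ge1$. A word $w\in\Sigma^n$ has positions $0,\dots,n$, and the variable $z_i$ stands for the data value of its $i$-th item. Transductions and machines produce terms over $\mathcal O$ and these variables. Producing the same term is the same as agreeing under every interpretation of $\mathcal O$.

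### 2.1. MSO Transductions and Their Width

**Definition 1 (MSO Transduction).** An *MSO transduction* $\tau$ consists of a domain sentence, a finite copy set $C$, and two families of MSO formulas. The first says that $(c,x)$ is a vertex with a given label in $\mathcal O\cup\{\mathsf{val}\}$. The second says that $(c,x)$ is the $\ell$-th argument of $(c',y)$. For each $w$ in the domain they must define a DAG $G(w)$ that respects arities, has no label $\mathsf{val}$ at position $0$, and has a single sink, the *root*. Edges lead from arguments to their users.

A vertex $v=(c,x)$ has position $\mathrm{pos}(v)=x$. It denotes a term $[v]$, where $\mathsf{val}$ at position $i$ denotes $z_i$. The output $\tau(w)$ is the term of the root. The transduction is *word-to-tree* if every vertex has at most one outgoing edge.

This is the definition of [1] without the requirement $x\le y$ on edges.

**Definition 2 (Width).** The *span* of a vertex is the smallest interval containing its position and the positions of its users. The *bag* $B_i$ is the set of vertices whose span contains $i$. The *width* of $\tau$ is the supremum of $|B_i|$ over all inputs and positions.

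Note that $v$ and all its arguments belong to $B_{\mathrm{pos}(v)}$.

**Lemma 3.** Every MSO transduction has a finite, computable width, and its graphs have an MSO-definable topological order $\prec$.

*Proof.* Take deterministic automata for the edge formulas. Let $(c,x),(c,x')\in B_i$ with $x,x'<i$. Suppose that each automaton reaches the same state just before $i$ whether $x$ or $x'$ is marked. The vertex $(c,x)$ is the $\ell$-th argument of some vertex at a position $\ge i$. Then so is $(c,x')$, and hence $x=x'$. Thus $B_i$ has boundedly many vertices to the left of $i$, and symmetrically to the right. The width is computable because "all bags have size at most $k$" is an MSO sentence.

List the vertices by position and copy, and count each vertex among its own ancestors. Put $u\prec v$ if the first vertex that is an ancestor of exactly one of them is an ancestor of $v$. This is the lexicographic order on ancestor sets. It is linear and contains every edge. ∎

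For a set $S$ of vertices we write $S^{\prec u}=\{v\in S: v\prec u\}$.

### 2.2. Syntax and Semantics of Pebble CRAs

**Definition 4 (Pebble CRA).** A *$p$-pebble CRA* has a deterministic finite control, a two-way head, a stack of at most $p$ pebbles, and finitely many registers, initially empty. A transition depends on the state, the tags or end markers next to the head, and the pebbles under the head. It first updates the registers in parallel, emptying each or assigning it an expression over $\mathcal O$, the registers and $\mathsf{val}$. Here $\mathsf{val}$ is $z_i$ when the head is at $i$. It may then move the head by one position, drop a pebble, or lift the top pebble if that pebble is under the head.

Reading an undefined value aborts the run. In a final state the machine stops and outputs a designated register. A *two-way CRA* is a $0$-pebble CRA. It is *copyless* if each register occurs at most once in the right-hand sides of each update.

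Unrestricted pebble CRAs exceed MSO, since they can build terms of quadratic height. The next condition says that a machine which repeats an operation at a position only recomputes an earlier value.

**Definition 5 (Consistency).** Let each occurrence of a symbol of $\mathcal O\cup\{\mathsf{val}\}$ in the updates carry a *color*, where the color determines the symbol. Executing an occurrence of color $c$ at position $i$ yields a value with *name* $(c,i)$. Names are preserved when registers are copied. The machine is *consistent* if, within each accepting run, executions with the same name receive the same tuple of argument names.

Every two-way CRA is consistent when all occurrences get different colors, because an accepting run never uses a transition twice at one position. For the same reason its accepting runs have $O(n)$ steps.

**Example 6 (Alternating Rows).** Let $\Sigma$ have one letter and let $g$ be binary. The transduction $\rho_h$ has vertices $x_{j,i}$ at position $i$, for $0\le j\le h$ and $1\le i\le n$, where $x_{0,i}=z_i$ and
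$$x_{j,i}=g(x_{j,i-1},x_{j-1,i})\ \ (j\text{ odd}),\qquad x_{j,i}=g(x_{j,i+1},x_{j-1,i})\ \ (j>0\text{ even}).$$
If the first argument does not exist, the second is used twice. The root is the last vertex along row $h$, and the width is at most $2h+1$. A consistent $1$-pebble CRA computes $\rho_2$: for $i=n,\dots,1$ it marks position $i$, recomputes $x_{1,i}$ from the left end, and then computes $x_{2,i}$.

The following programming convenience is standard for string transducers [5, 6].

**Lemma 7 (MSO Control).** Suppose that transitions may also test MSO properties of the head and pebble positions, and jump to MSO-definable functions of these positions. Such a machine is simulated by an ordinary one with the same registers and pebbles. Apart from identity updates, the simulation performs the same updates at the same positions.

*Proof.* Take a morphism to a finite monoid that recognizes all the formulas on marked words. Maintain the images of the parts of the pebble-marked input strictly to the left and to the right of the head. By the construction of Hopcroft and Ullman [7], a deterministic two-way automaton can maintain these images across a move in either direction, without extra pebbles. Dropping or lifting a pebble does not change them. They determine the outcome of every test. For a jump, test its direction and walk that way, also maintaining the image with the starting position marked, until the defining formula holds. ∎

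### 2.3. Complexity of Evaluation

Our bounds on registers and steps use a model with arbitrary control and free access to the input.

**Definition 8 (Evaluation).** An *$(r,d)$-evaluation* of a term in $T$ steps is a sequence $\emptyset=R_0,R_1,\dots,R_T$ of sets of at most $r$ terms, such that $R_T$ contains the given term. Each member of $R_{t+1}$ must be the value of an expression over members of $R_t$, with at most $d$ symbols of $\mathcal O\cup\{z_1,\dots,z_n\}$ on each branch of the expression.

Let $T_\tau(r,d,n)$ be the least $T$ such that $\tau(w)$ has such an evaluation for every $w$ in the domain with $|w|\le n$. It is $\infty$ if there is no such $T$.

An accepting run of a pebble CRA with $r$ registers is an $(r,d)$-evaluation, where $d$ depends only on the machine. Constant factors in bounds on steps may depend on everything except $n$.

## 3. MSO-Definable Transductions with Backward Edges

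In this section, we first give a procedure that evaluates any DAG of bounded width. We then implement it with a pebble CRA, and finally treat trees.

### 3.1. Evaluating a DAG of Bounded Width

Call a bag *completed* once all its vertices have been reached in the order $\prec$. Until the first of the largest bags is completed, the graph behaves like one of smaller width, so we can compute that bag recursively. The bag separates the graph, and we can then discard the side that does not contain the target. Repeating this does not deepen the recursion.

For an interval $J$ of positions, let $\mathrm{In}(J)$ be the set of vertices whose span meets $J$ and whose position is outside $J$. These are the *inputs* of $J$. An input of $[a,b]$ lies in $B_{a-1}\cap B_a$ or in $B_b\cap B_{b+1}$.

Fix an integer $m\ge 2$. The procedure $\mathsf{Eval}_{j,s}(J,u)$ receives the values of $\mathrm{In}(J)^{\prec u}$ and returns $[u]$. Its precondition is
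$$\mathrm{pos}(u)\in J,\qquad |J|\le m^s,\qquad |B_i^{\prec u}|\le j\ \text{ for all } i\in J.$$

There are two base cases. If $j=0$, then $u$ has no arguments and is computed directly. If $s=0$, then $J$ is a single position, and the vertices $\preceq u$ at that position are computed in order.

Otherwise, divide $J$ into at most $m$ consecutive *blocks* of at most $m^{s-1}$ positions. The blocks stay fixed while $J$ shrinks. Repeat the following round.

1. Let $J_1$ and $J_3$ be the intersections of $J$ with the first and last blocks that it meets, with $J_3=\emptyset$ if it meets only one. Let $J_2$ be the rest of $J$.
2. Call a position $i$ *full* if $|B_i^{\prec u}|=j$, and give it the *key* $(\max B_i^{\prec u},\,i)$. If $J_2$ has a full position, let the *pivot* $i$ be the one with the lexicographically least key, and put $Z=B_i^{\prec u}$. Otherwise put $Z=\{u\}$. Let $v=\max Z$.
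3. Process the vertices $x$ of
$$W=Z\cup\big(\mathrm{In}(J_1)\cup\mathrm{In}(J_2)\cup\mathrm{In}(J_3)\big)^{\prec v}$$
in the order $\prec$. If $\mathrm{pos}(x)\notin J$, its value is already known. If $\mathrm{pos}(x)\in J_2$, call $\mathsf{Eval}_{j-1,s}(J_2,x)$. Otherwise call $\mathsf{Eval}_{j,s-1}(J_1,x)$ or $\mathsf{Eval}_{j,s-1}(J_3,x)$, according to its position.
4. If $v=u$, return its value. Otherwise replace $J$ by $J\cap[i,\infty)$ if $i\le\mathrm{pos}(u)$, and by $J\cap(-\infty,i]$ if not. Keep only the values of $\mathrm{In}(J)^{\prec u}$ for the new $J$.

**Lemma 9.** The procedure is correct. If all bags have size at most $k$, then each call stores at most $5k$ values of its own and directly makes at most $5km$ calls.

*Proof.* We use induction on $j+s$. Every $x\in W$ satisfies $x\preceq v\preceq u$, and its span meets $J$. So if $\mathrm{pos}(x)\notin J$, then $x\in\mathrm{In}(J)^{\prec u}$ and its value is indeed known. Otherwise, the inputs required by the call for $x$ are earlier members of $W$.

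The preconditions on $J_1$ and $J_3$ are immediate. A position of $J_2$ that is not full has at most $j-1$ vertices before $u$ in its bag. At a full position of $J_2$, the $j$-th vertex of the bag is $\succeq v\succeq x$, by the choice of the pivot. In both cases at most $j-1$ vertices of the bag precede $x$, as required.

In step 4, an input of the new interval is either an input of the old one or is positioned in the discarded part. In the second case its span contains the pivot, so it lies in $Z$ if it precedes $u$. Hence all values needed for the next round are available.

Each round but the last discards at least one block, so there are at most $m$ rounds. The set $W\cup\mathrm{In}(J)^{\prec u}$ is covered by five bags: one containing $Z$, those at the two ends of $J$, and one at each boundary between pieces. Both bounds follow. ∎

**Theorem 10.** If $\tau$ has width $k$, then for every integer $s\ge1$,
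$$T_\tau\big(5k(k+s),\,1,\,n\big)=O\big(n^{1+(k-1)/s}\big).$$
In particular, $T_\tau(r,1,n)=O(n^{1+20k^2/r})$ for all $r\ge10k^2$.

*Proof.* Run $\mathsf{Eval}_{k,s}([0,n],\mathrm{root})$ with $m=\max\{2,\lceil(n+1)^{1/s}\rceil\}$. Each recursive call lowers one of the two subscripts. So at most $k+s-1$ non-base calls and one base call are active at a time. By Lemma 9 we need $5k(k+s)$ registers and $O((5km)^{k+s-1})$ steps. For the last claim, take $s=\lfloor r/(10k)\rfloor$. Then $s\ge k$, so $5k(k+s)\le r$, and $s\ge r/(20k)$. ∎

### 3.2. Word-to-DAG Transductions

**Theorem 11 (Main Theorem).** A transduction is MSO-definable if and only if it is computed by a consistent pebble CRA. Both translations are effective, and consistency is decidable. For width $k$, it suffices to use $5k(k+1)$ registers and $k$ pebbles.

*Proof.* Given $\tau$, the machine tests the domain sentence and runs $\mathsf{Eval}_{k,1}([0,n],\mathrm{root})$. Blocks are now single positions, and $J_2$ is the interior of $J$. Each of the at most $k$ active non-base calls owns a pebble, which marks the pivot of its previous round. The finite control records whether the call is still in its first round, and the rank in $W$ of the vertex being processed.

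We claim that this information determines all intervals and vertices of the active calls, in an MSO-definable way. Consider a call with initial interval $[a,b]$ and target $u$, whose previous pivot is $i$. Call a full position of $(a,b)$ *early* if its key is at most that of $i$. Successive pivots have increasing keys, so all previous pivots are early. The interior of the current $J$ contains no early position, by the choice of $i$. Therefore the left end of $J$ is the last early position $\le\mathrm{pos}(u)$, or $a$ if there is none. The right end is the first early position $>\mathrm{pos}(u)$, or $b$ if there is none.

Thus $J$, its pieces, the new pivot and $W$ are MSO-definable from $a,b,u,i$. The arguments of a recursive call are a piece and a member of $W$ of known rank. The claim follows by induction on the nesting depth.

By Lemma 7, the machine can therefore follow the procedure. Each call has $5k$ registers, allocated to its vertices in the order $\prec$, and MSO tests determine which registers to copy. At the end of a round the pebble of the call is on top of the stack. The machine goes to it, lifts it, jumps from there to the new pivot, and drops it. Operations are applied only in the base cases. To compute a vertex $(c,x)$ with label $\gamma$, the machine jumps to $x$ and executes $\gamma$ with color $(c,\gamma)$. Names then correspond to vertices of $G(w)$, so the machine is consistent.

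For the converse, consider any pebble CRA with colors. Fix $c,c',\ell$, and consider this property of a word with marked positions $x,y$: the run accepts, and some execution named $(c',y)$ receives a value named $(c,x)$ as its $\ell$-th argument. A pebble automaton without registers can check it, by remembering which registers are empty and which hold a value named $(c,x)$. Automata with nested pebbles accept only regular languages, effectively [8]. So the property is MSO-definable, and so is "the output is named $(c,x)$".

Consistency says that $\ell$-th arguments are unique, which is now an MSO sentence and hence decidable. If it holds, these formulas define a graph on the executed names. The graph is acyclic, because the arguments of a name are first executed before the name itself. By induction along the run, every value named $v$ equals $[v]$. Restricting the graph to the ancestors of the output gives the required transduction. ∎

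### 3.3. Word-to-Tree Transductions

For trees no recomputation is needed. We combine the evaluation order of Sethi and Ullman [9] with the usual three-subtree argument for pathwidth [10].

**Theorem 12.** A transduction is definable by a word-to-tree MSO transduction if and only if it is computed by a copyless two-way CRA. For width $k$, it suffices to use $2k\Delta$ registers.

*Proof.* Give leaves rank $0$. The rank of any other vertex is the largest rank of an argument, plus one if that rank is attained twice. Equivalently, a tree has rank at least $t+1$ exactly when it has two disjoint subtrees of rank at least $t$.

We claim that a subtree of rank at least $2t$ has $t+1$ vertices in a common bag. This is clear for $t=0$. A subtree of rank at least $2t+2$ contains disjoint subtrees $U_1,U_2,U_3$ of rank at least $2t$. Number them so that their bags from the induction hypothesis are at positions $i_1\le i_2\le i_3$. The undirected path from a vertex of $U_1\cap B_{i_1}$ to a vertex of $U_3\cap B_{i_3}$ avoids $U_2$. Adjacent vertices have intersecting spans, so this path contributes another vertex to $B_{i_2}$.

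Hence ranks are below $2k$, and they are MSO-definable. Using Lemma 7, evaluate the tree depth-first with a stack of values, always starting with an argument of largest rank. Every later argument has smaller rank than its user. So fewer than $2k$ vertices between the current vertex and the root have values waiting, and the stack holds at most $2k\Delta$ values. Each value is consumed once, so the updates are copyless.

Conversely, a copyless two-way CRA executes each name at most once and uses its value at most once. The graph constructed in Theorem 11 is then a tree. ∎

## 4. Optimality of the Bounds

We now prove matching lower bounds for registers, steps and pebbles. They use one binary symbol $g$ and the parallel version of the black pebble game (see [11]). To avoid confusion with the pebbles of a machine, we speak of *stored* vertices.

A *schedule* for a DAG is a sequence $P_0,P_1,\dots$ of sets of stored vertices, such that every vertex of $P_{t+1}\setminus P_t$ has all its arguments in $P_t$. Its *space* is $\max_t|P_t|$, and its *cost* is $\sum_t|P_{t+1}\setminus P_t|$. A schedule restricts to a schedule for any induced subgraph. A set is *free* at time $t$ if it is disjoint from $P_t$. Backward induction along a path gives the following fact.

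> **(P)** If a directed path is free at time $t$ and its last vertex is stored at time $t'>t$, then each of its other vertices is stored at some time strictly between $t$ and $t'$.

### 4.1. Modules

Fix $q\ge1$. A *module* reads $q$ inputs, which do not count among its vertices, and has $q$ output vertices. In a *chain* of copies of a module, each copy reads the outputs of the previous one. The outputs of the chain are those of its last copy.

The module of level $0$ consists of one output $g(x,x)$ for each input $x$. A module of level $j$ has three parts:

- a chain of $N_j$ copies of a module of level $j-1$;
- a *return path*, which starts at a new $\mathsf{val}$ leaf and continues with one vertex $g(\text{previous vertex},o)$ for each output $o$ of each copy, taking the copies from last to first;
- the outputs $g(o,y)$, where $o$ ranges over the outputs of the chain and $y$ is the end of the return path.

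The first-argument edges form $q$ disjoint paths from the inputs to the outputs, called *lanes*. All levels share the same lanes. This is why a new level will add only $2$ to the width but $q$ to the space. A schedule *solves* a module or a chain if it starts empty and stores some output.

**Lemma 13 (Encoding).** For all $q,h$ there is an MSO transduction $\tau_{q,h}$ of width at most $q+2h+1$ with the following property. For every chain $H$ of level-$h$ modules and every $d$, there is an input of length $(d+1)(|H|+q)$ such that any $(r,d)$-evaluation of its output in $T$ steps yields a schedule solving $H$ with space at most $r$ and cost at most $rT$.

*Proof.* Add $q$ leaves as inputs of $H$, and give every vertex its own position, starting with these leaves. A module of positive level lists each copy followed by the $q$ return vertices that read it, then the leaf of the return path, and then its outputs. Return vertices are ordered so that their path runs leftwards.

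Next, pad each vertex $v$ into a path $v=v^0,v^1,\dots,v^d$ with $v^{e+1}=g(v^e,v^e)$. Lay this path out in the direction of the lane or return path of $v$, and let the former users of $v$ read $v^d$.

Tag each position with its role, level and lane, with a special tag for the end of a return path. Each argument is then found at the nearest suitably tagged position to the left or to the right. The listings with arbitrary chain and padding lengths form a regular language. We obtain $\tau_{q,h}$ by taking the end of the first lane as root and keeping its ancestors.

The span of a vertex ends at the next vertex of its lane or return path, except that the span of the end of a return path reaches the outputs of its module. Modules of the same level occupy disjoint intervals. So a bag contains, besides the vertex at its position, at most one vertex per lane and two per level.

Different vertices denote different terms: the leftmost leaf identifies the lane or return path, and its depth identifies the vertex. Put $v\in P_t$ if some $[v^e]$ is in $R_t$. Suppose that $v\in P_{t+1}\setminus P_t$ and that $u$ is an argument of $v$. The new term has a branch through $[v^e],\dots,[v^0],[u^d],\dots,[u^0]$. These are more than $d$ terms, so one of them was taken from $R_t$. Since $v\notin P_t$, we get $u\in P_t$. ∎

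### 4.2. Registers and Steps

**Lemma 14 (Space).** Some chain of level-$h$ modules cannot be solved with space $qh$.

*Proof.* For a module $M$, let $\pi(M)\ge1$ be the least space that suffices for all chains of copies of $M$. It is finite by Theorem 10 and Lemma 13. Let $N(M)$ be the length of a chain that requires this space. Build $M'$ from $1+(\pi(M)+q)N(M)$ copies of $M$. It suffices to show that $\pi(M')\ge\pi(M)+q$.

Suppose not. Solve a chain of $qN(M')+1$ copies of $M'$ with space $\pi(M')$, and let $T$ be the first time an output is stored. Let $Y$ be the return path of the last $M'$, and let $t_0$ be the last time before $T$ at which $Y$ is free.

Inside the last $M'$, divide the copies of $M$ other than the first into $\pi(M)+q$ chains of length $N(M)$. One of them, $A$, is free at $t_0$. By (P), there is a first time $t_2\in(t_0,T)$ at which an output of $A$ is stored. So at some time $t_1\in(t_0,t_2]$, at least $\pi(M)$ vertices of $A$ are stored, and hence fewer than $q$ other vertices. At time $t_1$ the following sets are free:

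- some lane, outside $A$;
- one of the $q$ consecutive chains of length $N(M')$ that precede the last $M'$, say $E$;
- the part of $Y$ from the readers of the outputs of $A$ onwards, since none of these outputs was stored during $[t_0,t_2)$.

Follow the free lane from the output of $E$ to the output of the first copy of $M$ in the last $M'$. Continue along $Y$ to the output stored at time $T$. This path is free at $t_1$. By (P), an output of $E$ is stored during $(t_1,T)$. At some time in that period, $\pi(M')$ vertices of $E$ are therefore stored. A vertex of $Y$ is stored at the same time, which exceeds the available space. ∎

A *reversal* of a chain is a schedule, with arbitrary $P_0$, together with a *visit* to each output of each copy. A visit is a time at which that output is stored, and the visits to each copy must come no later than those to the preceding copy. The next lemma extends the lower bound for checkpointing a path [12, 13]. It says that a reversal either solves the copies many times or solves them with much less space.

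**Lemma 15 (Reversal).** Let $f(r)$ be the least cost of solving a module $M$ with space at most $r$, or $\infty$ if this is impossible. Let $\ell\ge2$, and let $m\ge2q$ be a multiple of $8$. For $a\ge0$ and $r<\ell$, every reversal with space at most $r$ of a chain of $\ell m^a$ copies of $M$ costs at least
$$(m/16)^a\,\min\{\,m f(r),\ f(r-aq)\,\}.$$

*Proof.* If $a=0$, some copy is initially free, so the cost is at least $f(r)$.

If $a>0$, divide the chain into $m$ equal blocks. *Phase* $b$ lasts from the first to the last visit to block $b$. The phases occur in the order $m,\dots,1$ and share at most their endpoints. Call phase $b$ *guarded* if at least $q$ vertices outside block $b$ are stored at all times of the phase.

A guarded phase restricts to a reversal of its block with space at most $r-q$. If at least $m/4$ phases are guarded, the claim follows by induction, since $f(r-q)\ge f(r)$.

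Otherwise there are at least $m/8$ unguarded phases $b>m/2$ of the same parity. At some time in such a phase, fewer than $q$ vertices are stored in blocks $1,\dots,b-1$. Some lane is then free in these blocks, and so are at least $\ell m^a/2-q\ge m^a/2$ of their copies of $M$. By (P), each of these copies is solved by the end of phase $b-1$. These periods do not overlap for different $b$ of the same parity. The total cost is at least $(m/8)(m^a/2)f(r)$, which suffices. ∎

**Theorem 16.** For every $k\ge5$ there is an MSO transduction $\tau$ of width at most $k$ such that, for all $r,d\ge1$:

1. if $r\le k^2/32$, then $T_\tau(r,d,n)=\infty$ for all large $n$;
2. $T_\tau(r,d,n)=\Omega\big(n^{1+k^2/(192r)}\big)$.

*Proof.* Let $h=\lfloor(k-1)/4\rfloor\ge k/8$, $q=2h$, and $\tau=\tau_{q,h}$. By Lemmas 13 and 14, some output has no $(r,d)$-evaluation when $r\le2h^2$. This proves (1), and we may assume $r>2h^2$ in (2).

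Put $a=\lceil r/h^2\rceil\le 3r/(2h^2)$ and $\ell=r+1$. Take $N_j=\ell m^a$ at every level, where $m$ is a large multiple of $8$. Let $f_j$ be the cost function of the resulting module of level $j$. A schedule that solves this module is a reversal of its chain: visit each output one step before its reader on the return path is first stored. Lemma 15 gives, for $r'\le r$,
$$f_j(r')\ge(m/16)^a\min\{m f_{j-1}(r'),\ f_{j-1}(r'-aq)\}.$$
Consequently,
$$f_h(r)\ge(m/16)^{ah}\min_{0\le e\le h}m^{h-e}f_0(r-eaq).$$
We always have $f_0\ge1$. If $e\ge h/2$, then $eaq\ge ah^2\ge r$, and the corresponding term is infinite. So $f_h(r)=\Omega(m^{ah+h/2})$.

The input given by Lemma 13 has length $\Theta(m^{ah})$. Choosing $m$ maximal for a given $n$, we obtain $\Omega(n^{1+1/(2a)})$ steps. Finally, $1/(2a)\ge h^2/(3r)\ge k^2/(192r)$. ∎

### 4.3. Pebbles

**Theorem 17.** Every pebble CRA that computes the transduction $\rho_h$ of Example 6 has at least $h-3$ pebbles, whatever its number of registers.

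*Proof.* Fix $r$ and $\delta\ge1$, and let $\lambda_1=1$ and $\lambda_j=(r+1)(\lambda_{j-1}+\delta)$. We first prove a claim about schedules of space $r$. Let $K$ be an interval of $\lambda_j$ positions. Suppose that row $j$ is free on $K$ at time $t$, and that its last vertex in $K$ is stored at time $t'>t$. Then at some time in $(t,t']$ there are $j$ stored vertices in $K$ at pairwise distances greater than $\delta$.

The case $j=1$ is trivial. For $j>1$, assume by symmetry that row $j$ runs rightwards, and take $t<t'$ as late as possible. At time $t$, row $j-1$ is free on some subinterval of $\lambda_{j-1}+\delta$ positions. Let $i$ be its left end, and let $K'$ consist of its rightmost $\lambda_{j-1}$ positions. By (P), $x_{j-1,i}$ is stored at a first time $t''\in(t,t')$. Until then, row $j$ stays free on $K$ from $i$ onwards. So throughout $(t,t'']$ it has a stored vertex in $K$ to the left of $i$. By (P) again, the last vertex of row $j-1$ in $K'$ is stored during this period. The induction hypothesis supplies the other $j-1$ vertices.

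Now consider a $p$-pebble CRA for $\rho_h$, and view a run as an evaluation with depth bound $d$. Discard all terms that are not subterms of the output. The remaining terms correspond to unique vertices, since the rightmost branch of $[x_{j,i}]$ has length $j$ and ends in $z_i$. Let $P_t$ consist of the vertices whose terms occur at depth at most $d$ in a member of $R_t$. A vertex of $P_{t+1}\setminus P_t$ was just built, at depth less than $d$, so its arguments lie in $P_{t+1}$. Inserting these vertices one at a time gives a schedule whose space depends only on the machine.

As in Theorem 11, the index of the rightmost leaf of a register is an MSO-definable function of the state, head and pebbles. On a one-letter alphabet, such a position is within bounded distance of the head, a pebble or an end of the word. Otherwise, shifting it by an idempotent power of the letter would give a second value of the function. So at every time, all stored vertices are within a constant distance $c$ of some $p+3$ positions. The claim with $j=h$ and $\delta=2c$ gives $h\le p+3$. ∎

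## 5. Two-Way Versus Pebble CRAs

In $\rho_2$, a path running in one direction feeds a path running in the other direction at every position. We show that this is the only reason why a transduction may need pebbles or superlinear time. Fix $\tau$ of width $k$.

### 5.1. Ladders

The *left ports* of an interval $K=[a,b]$ are the vertices of $B_{a-1}\cap B_a$, and its *right ports* are those of $B_b\cap B_{b+1}$. Each of the two sets is numbered according to $\prec$. The inputs of $K$ are the ports positioned outside $K$. An input is a *source in $K$* of a vertex $u$ positioned in $K$ if it has a path to $u$ whose other vertices are all positioned in $K$.

The *slice* of position $i$ records its tag and the members of $B_i$, with their numbers as left and right ports of $\{i\}$. It also records which of them are positioned at $i$, and the labels and arguments of those. There are finitely many slices, and the slice of a position is MSO-definable. Hence the slice sequences of inputs form a regular language $S$. The graph $G(w)$ is recovered by identifying equally numbered ports of adjacent slices.

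For a factor of a word of $S$, the following data are regular properties: the numbers of ports, which left and right ports coincide, which ports are inputs, and which ports are sources of which. Compute a morphism $\varphi$ to a finite semigroup that recognizes $S$ and determines these data. An idempotent $e$ is *useful* if $e=\varphi(\beta)$ for some $\alpha\beta\gamma\in S$ with $\beta$ nonempty. In that case $\alpha\beta^N\gamma\in S$ for all $N\ge1$.

Let $K_1,\dots,K_N$ be consecutive intervals with image $e$. The partial injection that matches left ports with identical right ports is idempotent, so it is an identity map. Call the port numbers in its domain *idle* and the others *active*. An idle port is the same vertex for both halves of $\beta\beta$, so it is an input of at least one half. Since $e$ determines the inputs, it is an input of every $K_t$.

Write $(x,t)$ for the active port $x$ at the boundary between $K_t$ and $K_{t+1}$, for $0\le t\le N$. These vertices are distinct. For $0<t<N$, the vertex $(x,t)$ is positioned in $K_t$ or $K_{t+1}$.

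**Definition 18 (Ladder).** Number the left side $0$ and the right side $1$. The graph $D_e$ has the active port numbers as vertices. It has an edge $x\to y$ of weight $\sigma'-\sigma$ whenever, in an interval with image $e$, port $x$ on side $\sigma$ is a source of port $y$ on side $\sigma'$. The transduction *has a ladder* if, for some useful $e$, there is a walk in $D_e$ from a cycle to a cycle whose weight has the opposite sign.

This property is decidable. For $t$ far enough from $0$ and $N$, a walk of weight $\omega$ from $x$ to $y$ gives a path from $(x,t)$ to $(y,t+\omega)$ in the graph of $\alpha\beta^N\gamma$. Its length is bounded independently of $t$ and $N$. In particular, no cycle of $D_e$ has weight zero.

### 5.2. The Dichotomy

**Lemma 19.** If $\tau$ has a ladder, then for every $d$ there is $c>0$ such that $T_\tau(r,d,n)=\Omega(n^{1+c/r})$ for all $r$.

*Proof.* Repeat the two cycles so that their weights have the same absolute value. In the graph of $\alpha\beta^N\gamma$ we then find vertices $x_1,\dots,x_L$ and $y_1,\dots,y_L$, where $L=\Theta(N)$. There are nonempty paths from $x_i$ to $x_{i+1}$ and from $y_{i+1}$ to $y_i$, and paths from $x_i$ to $y_i$, all of length at most a constant $\lambda$. The terms $[x_i]$ have increasing heights, so they are distinct.

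Given an $(r,d)$-evaluation, let $Q_t$ be the set of $i$ such that $[x_i]$ occurs at depth at most $\lambda+d$ in a member of $R_t$. Then $|Q_t|\le r'$, where $r'=\kappa r$ for an integer $\kappa$ depending only on $\lambda,d,\Delta$.

Suppose that $i\in Q_{t+1}\setminus Q_t$ and $i>d$. The occurrence of $[x_i]$ was built in this step. Descend from it through $[x_{i-1}],\dots,[x_{i-d}]$. One of these lies inside a term taken from $R_t$, and the first that does has depth at most $\lambda$ there. So $Q_t$ meets $\{i-d,\dots,i-1\}$. Divide the indices into consecutive groups of $d$. The sets of groups that meet $Q_t$ then form a schedule for the directed path of groups.

At the first time $t$ when $[y_i]$ is a subterm of a member of $R_t$, it has just been built, and so $i\in Q_t$. These times are nonincreasing in $i$. Hence the schedule is a reversal. A path is a chain of level-$0$ modules with $q=1$, for which $f(r')=1$ and $f(0)=\infty$. Apply Lemma 15 with $a=r'$ and $\ell=r'+1$ to an initial part of the path, with $m=\Theta(L^{1/r'})$. The cost is $\Omega(L^{1+1/r'})$, and each step costs at most $r'$. ∎

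**Lemma 20.** If $\tau$ has no ladder, then one can construct a two-way CRA that computes it.

*Proof.* We first show that, for useful $e$ and any vertex $y_0$ of $D_e$, all cycles from which $y_0$ is reachable have the same sign. In $\alpha\beta^N\gamma$, choose a boundary $t$ far from $0$, from $N$ and from the root. The port $(y_0,t)$ has an outgoing edge that crosses this boundary. Extend that edge to a path to the root. Within $\beta^N$, whenever this path leaves a copy of $\beta$, it does so from an active port and enters an adjacent copy. Each of these ports is a source of the next. We obtain arbitrarily long walks from $y_0$, so $y_0$ reaches a cycle. As there is no ladder, every cycle that reaches $y_0$ has the sign of this one.

By Simon's theorem [14], every slice word has a factorization tree of height bounded in terms of $\varphi$. Its leaves are single slices, and every inner node either has two children or has children that all map to the same idempotent. Such a tree can be encoded by labeling each gap between slices with the depth of their lowest common ancestor. Validity of an encoding is expressible in MSO, so the lexicographically first valid encoding is MSO-definable.

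We give a recursive procedure that takes a node $J$ of this tree, a vertex $u$ positioned in $J$, and the values of the sources of $u$ in $J$. It returns $[u]$. Call a vertex *relevant* if it has a path to $u$ whose vertices after the first are positioned in $J$. A relevant vertex outside $J$ has a known value. A relevant vertex positioned in a child has only relevant sources in that child.

If $J$ is a leaf, compute directly. If it has two children, process their relevant ports in the order $\prec$, computing each unknown one by a call on the child that contains it. Then compute $u$ in the same way.

Otherwise the children $K_1,\dots,K_N$ have a useful idempotent image $e$. The vertex $u$ has at most $2k$ sources in its child. The idle ones are known. We obtain each active one, $(y_0,t_0)$, by the following sweep, and finally call the child to compute $u$.

Let $A$ be the set of vertices of $D_e$ that reach $y_0$. By symmetry, assume that all cycles in $A$ are positive. We use a linear schedule, as in [15]. Give each edge of weight $\omega$ the length $k\omega-1$. A simple cycle has at most $k$ edges, so no cycle in $A$ has negative length. Negated shortest-path distances therefore give integers $\psi(x)$ such that
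$$k\omega+\psi(y)-\psi(x)\ge1$$
for every edge $x\to y$ of weight $\omega$ in $A$.

Process the relevant ports $(y,t)$ with $y\in A$ in increasing order of $kt+\psi(y)$, breaking ties by $y$. Each is either known or computed by a call on its child. Its active sources in that child come earlier, by a bounded amount. So for a large enough constant $\Lambda$ we can keep $(y,t)$ in a register indexed by $(y,\,t\bmod\Lambda)$, and no value is overwritten before its last use. We save $(y_0,t_0)$ separately when it is reached.

The recursion has bounded depth and uses boundedly many registers at each depth. The target of each call is the root of $G(w)$, or a port of the current node or of one of its ancestors. Keep the head inside the innermost active node. The head position and a bounded amount of information then determine all active nodes, their targets, and the progress of each sweep. The next action is MSO-definable, and Lemma 7 applies with no pebbles. ∎

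**Theorem 21.** For an MSO transduction $\tau$, the following conditions are equivalent and decidable:

1. $\tau$ is computed by a two-way CRA;
2. $T_\tau(r,d,n)\le n^{1+o(1)}$ for some fixed $r$ and $d$;
3. $\tau$ has no ladder.

If they fail, then for fixed $\tau$ and $d$ and all large $r$, we have $T_\tau(r,d,n)=n^{1+\Theta(1/r)}$.

*Proof.* Two-way CRAs take $O(n)$ steps, so (1) implies (2). Lemma 19 shows that (2) implies (3), and Lemma 20 shows that (3) implies (1). The last statement combines Lemma 19 with Theorem 10. ∎

## 6. Related Work

***Cost register automata and MSO transductions.*** The closest earlier result is the forward-only characterization of [1], whose logical framework we use. For arbitrary edges, word-to-tree transductions were characterized by one-way machines with holes in their registers [2, 3]. Bloem and Engelfriet [4] characterized transductions with sharing by attribute grammars with look-ahead. For unary operations, Theorem 12 is essentially the equivalence of MSO string transductions and two-way transducers, due to Engelfriet and Hoogeboom [5].

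***Recomputation in graphs of small width.*** Jansen and Sarma [16] and Kumar et al. [17] evaluate DAGs with $N$ vertices, bounded in-degree and treewidth $k$ using $O(k\log N)$ stored values and $N^{O(\log k)}$ steps. Step 3 of our procedure uses their idea of computing a separator in topological order. The choice of pivots is what removes the factor $\log N$ in our setting.

The proof of Theorem 10 does not use definability. Given a path decomposition of width $p$, place each vertex at the first bag that contains it. Then $B_i$ contains only members of the $i$-th bag and their arguments, so $|B_i|\le(p+1)(\Delta+1)$. For bounded in-degree and $0<\varepsilon\le1$, we thus obtain $O(p^2/\varepsilon)$ stored values and $O(N^{1+\varepsilon})$ steps. Our bags themselves form a path decomposition, so Theorem 16 shows that this is optimal.

***Checkpointing and pebble games.*** The trade-off for reversing a single path is due to Griewank [12], and its optimality to Grimm, Pottier and Rostaing-Schmidt [13]. Using a long path to force repeated evaluation of a recursively defined subgraph is a classical device, found for example in the work of Carlson and Savage [18]. Our modules apply it with lanes shared among all levels, which keeps the width linear.

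***Definability by simpler machines.*** One-way definability is decidable for functional two-way string transducers [19, 20]. Maneth and Vu [21] extend this to attributed tree transducers with monadic output. Ladders play a role analogous to the inversions of [20], whose analysis also uses factorization trees. Theorem 21 concerns a different boundary, between two-way machines and machines that recompute values unboundedly often.

## 7. Conclusion

Every MSO-definable word-to-DAG transduction can be computed with a fixed number of value registers, and consistent pebble CRAs compute exactly these transductions. For width $k$, the worst case requires $\Theta(k^2)$ registers and $\Theta(k)$ pebbles. With $r\ge10k^2$ registers and unrestricted control, it requires $n^{1+\Theta(k^2/r)}$ steps. Linear time with finitely many registers is possible exactly when there is no ladder. We have not determined the leading constants, nor whether the least number of pebbles for a given transduction is computable.

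## References

[1] R. Alur, D. Fisman, K. Mamouras, M. Raghothaman, C. Stanford, Streamable regular transductions, Theoret. Comput. Sci. 807 (2020); arXiv:1807.03865.

[2] R. Alur, L. D'Antoni, J. Deshmukh, M. Raghothaman, Y. Yuan, Regular functions and cost register automata, LICS 2013.

[3] R. Alur, L. D'Antoni, Streaming tree transducers, J. ACM 64 (2017).

[4] R. Bloem, J. Engelfriet, A comparison of tree transductions defined by monadic second order logic and by attribute grammars, J. Comput. Syst. Sci. 61 (2000).

[5] J. Engelfriet, H. J. Hoogeboom, MSO definable string transductions and two-way finite-state transducers, ACM Trans. Comput. Log. 2 (2001).

[6] M. Bojańczyk, On the growth rate of polyregular functions, arXiv:2212.11631.

[7] J. E. Hopcroft, J. D. Ullman, An approach to a unified theory of automata, Bell Syst. Tech. J. 46 (1967).

[8] J. Engelfriet, H. J. Hoogeboom, Tree-walking pebble automata, in: Jewels Are Forever, Springer, 1999.

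[9] R. Sethi, J. D. Ullman, The generation of optimal code for arithmetic expressions, J. ACM 17 (1970).

[10] J. A. Ellis, I. H. Sudborough, J. S. Turner, The vertex separation and search number of a graph, Inform. and Comput. 113 (1994).

[11] J. Nordström, New wine into old wineskins: a survey of some pebbling classics with supplemental results, manuscript, 2015.

[12] A. Griewank, Achieving logarithmic growth of temporal and spatial complexity in reverse automatic differentiation, Optim. Methods Softw. 1 (1992).

[13] J. Grimm, L. Pottier, N. Rostaing-Schmidt, Optimal time and minimum space-time product for reversing a certain class of programs, in: Computational Differentiation, SIAM, 1996.

[14] I. Simon, Factorization forests of finite height, Theoret. Comput. Sci. 72 (1990).

[15] R. M. Karp, R. E. Miller, S. Winograd, The organization of computations for uniform recurrence equations, J. ACM 14 (1967).

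[16] M. Jansen, J. Sarma, Balancing bounded treewidth circuits, arXiv:0910.1427.

[17] R. Kumar, M. Purohit, Z. Svitkina, E. Vee, J. R. Wang, Efficient rematerialization for deep networks, NeurIPS 2019.

[18] D. A. Carlson, J. E. Savage, Extreme time-space tradeoffs for graphs with small space requirements, Inform. Process. Lett. 14 (1982).

[19] E. Filiot, O. Gauwin, P.-A. Reynier, F. Servais, From two-way to one-way finite state transducers, LICS 2013.

[20] F. Baschenis, O. Gauwin, A. Muscholl, G. Puppis, One-way definability of two-way word transducers, Log. Methods Comput. Sci. 14 (2018).

[21] S. Maneth, M. Vu, Deciding whether an attributed translation can be realized by a top-down transducer, CIAA 2023; arXiv:2306.04326.
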